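\documentclass[12pt,a4paper]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{satz}{Theorem}[section]
\newtheorem{lem}[satz]{Lemma}
\newtheorem{proposition}[satz]{Proposition}
\newtheorem{bsp}[satz]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Pv}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\begin{document}

\title{A Short Proof of the Riemer--Sch\"utt Estimate for the Norm of Random Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Riemer and Sch\"utt showed that the expected norm of a Gaussian matrix with independent
entries exceeds the expected largest Euclidean norm of its rows and columns by at most a
logarithmic factor. We give a short elementary proof, in which their logarithm is replaced
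by its fourth root. A second, independent argument removes the logarithm and so gives a
short proof of a theorem of Lata{\l}a, van Handel and Youssef.
\end{abstract}

\section{Introduction and Notation}\label{intro}

Let $a=(a_{i,j})_{i,j=1}^n$ be a nonzero real matrix and let $g_{i,j}$ be independent
standard Gaussian random variables. This note is concerned with the size of
$$
\Ex\norm{G}_{2\to2},\qquad G=(a_{i,j}g_{i,j})_{i,j=1}^n,
$$
where $\|\ \|_{2\to2}$ is the operator norm on $\ell_2^n$. The operator norm of any matrix
$A$ is at least
$$
R(A)=\max\left\{\max_{i=1,\dots,n}\norm{(A_{i,j})_{j=1}^n}_2,\
\max_{j=1,\dots,n}\norm{(A_{i,j})_{i=1}^n}_2\right\},
$$
and the question is how much this trivial bound loses on average.

Seginer \cite{Seg} proved that it loses only a constant if the entries are independent,
identically distributed and of mean zero. For independent random signs $\e_{i,j}$ he obtained
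\begin{equation}\label{eq:seginer}
\Ex\norm{(a_{i,j}\e_{i,j})_{i,j=1}^n}_{2\to2}\leq c\,(\ln(en))^{\frac14}R(a),
\end{equation}
and he showed that the exponent $\frac14$ cannot be lowered. Lata{\l}a \cite{Lat} proved
$\Ex\norm{G}_{2\to2}\leq c(R(a)+\norm{a}_4)$. The main theorem of Riemer and Sch\"utt
\cite{RS} is
\begin{equation}\label{eq:RS}
\begin{split}
\Ex\norm{G}_{2\to2}\leq c\,\ln\left(e\frac{\norm{a}_1}{\norm{a}_\infty}\right)
\Big(&\Ex\max_{i=1,\dots,n}\norm{(a_{i,j}g_{i,j})_{j=1}^n}_2\\
&+\Ex\max_{j=1,\dots,n}\norm{(a_{i,j}g_{i,j})_{i=1}^n}_2\Big).
\end{split}
\end{equation}
Their proof combines a discretization of the sphere, Gaussian concentration and a dyadic
decomposition of $a$.

There are other ways to reach (\ref{eq:RS}). The shortest we know of is to quote the
noncommutative Khintchine inequality for Schatten norms \cite{LP}, which gives the square
root of the logarithm. The work then lies in that inequality, whose elementary proof
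\cite{Tro} rests on summation by parts and a trace inequality for products of noncommuting
matrices. Bandeira and van Handel \cite{BvH} proved
$$
\Ex\norm{G}_{2\to2}\leq c\left(R(a)+\norm{a}_\infty\sqrt{\ln n}\right)
$$
by comparing moments with those of a Wigner matrix. Recently Bandeira, Kunisky,
Nizi\'c-Nikolac, Pesenti and Wang \cite{BKNPW} obtained a more general bound from the
commutation relations of creation and annihilation operators on Hermite polynomials.
Lata{\l}a, van Handel and Youssef \cite{LvHY} showed that (\ref{eq:RS}) holds without any
logarithm. They cut a rearrangement of $a$ into blocks and apply the main results of
\cite{BvH} and \cite{vH} to the pieces.

We prove (\ref{eq:RS}) directly, in the following stronger form.

\begin{satz}\label{thm:main}
For all $n$ and all nonzero real $n\times n$ matrices $a$,
$$
\Ex\norm{G}_{2\to2}\leq
9\left(\ln\left(e\frac{\norm{a}_1}{\norm{a}_\infty}\right)\right)^{\frac14}\Ex R(G).
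$$
\end{satz}

Since the logarithm is at least $1$ and a maximum of two norms is at most their sum, this
contains (\ref{eq:RS}). The same argument gives the estimate of \cite{RS} for general
entries, with the exponent $\frac14$ in place of $\frac32$. This form can also be deduced
from (\ref{eq:seginer}).

\begin{satz}\label{thm:general}
If $X=(X_{i,j})_{i,j=1}^n$ has independent entries of mean zero, then
$$
\Ex\norm{X}_{2\to2}\leq 18\,(\ln(en))^{\frac14}\,\Ex R(X).
$$
\end{satz}

Section \ref{sec:upper} contains the complete proofs. We freeze the moduli of the entries,
compute one row sum of a nonnegative matrix, and apply H\"older's inequality. We need no
nets, no concentration, no trace inequalities, no counting of paths and no decomposition of
$a$. Of the Gaussian distribution we use only that it is symmetric and integrable.

Freezing the moduli is a standard device. The idea of letting a random matrix act on
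polynomials of low degree, and of splitting it into a part that raises the degree and a part
that lowers it, is developed in \cite{BKNPW}, where its earlier uses are described. We apply
it to products of signs. What we add is the row sum estimate (\ref{eq:rowsum}), which yields
Seginer's exponent in one line, and the remark that H\"older's inequality then produces the
ratio $\norm{a}_1/\norm{a}_\infty$ without further work.

Section \ref{sec:free} is not needed for the two theorems above. There we replace powers of
the matrix by a weighted exponential and obtain
$$
\Ex R(G)\leq\Ex\norm{G}_{2\to2}\leq 11\,\Ex R(G).
$$
Up to the constant, this is the theorem of \cite{LvHY} for the operator norm. Our proof does
not use the results of \cite{BvH} and \cite{vH}, and it involves no blocks.

For a matrix $A$, we write $\norm{A}_p$ for the $\ell_p$-norm of the family of its entries.
The unit vectors are $e_1,e_2,\dots$. Let $X=(a_{i,j}\xi_{i,j})_{i,j=1}^n$, where the
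$\xi_{i,j}$ are independent random signs or independent standard Gaussians. As usual we pass
to the symmetric matrix
\begin{equation}\label{eq:dil}
Y=\begin{pmatrix}0&X\\X^t&0\end{pmatrix}=(b_{i,j}\xi_{ij})_{i,j=1}^{2n},
\qquad b=\begin{pmatrix}0&a\\a^t&0\end{pmatrix}.
\end{equation}
Here the random variables have been renamed, and unused ones added, so that there is one
independent variable $\xi_{ij}$ for each unordered pair $ij=\{i,j\}$ with $i\neq j$. Whenever
a pair $ij$ occurs in a sum, $i\neq j$ is understood. The rows and columns of $b$ have
Euclidean norm at most $R(a)$. The eigenvalues of $Y$ are the singular values of $X$ and
their negatives.

\section{The upper estimate}\label{sec:upper}

We begin with random signs.

\begin{lem}\label{lem:signs}
Let $a_{i,j}\geq0$, let $\e_{i,j}$ be independent random signs and let
$X=(a_{i,j}\e_{i,j})_{i,j=1}^n$. For all integers $p\geq1$,
$$
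\Ex\norm{X}_{2\to2}\leq 3p^{\frac14}R(a)^{1-\frac1p}\norm{a}_2^{\frac1p}.
$$
\end{lem}

\begin{proof}
Let $Y=(b_{i,j}\e_{ij})$ be as in (\ref{eq:dil}) and put $R=R(a)$. For a set $S$ of pairs and
$j=1,\dots,2n$ consider the random vector
$$
[S,j]=\Big(\prod_{kl\in S}\e_{kl}\Big)e_j .
$$
These vectors are orthonormal for the inner product $\Ex\langle\cdot,\cdot\rangle$. Let $V_m$
be the span of those with $|S|\leq m$. Since $\e_{ij}^2=1$,
\begin{equation}\label{eq:split}
Y[S,j]=\sum_{i:\,ij\notin S}b_{i,j}\,[S\cup\{ij\},i]
+\sum_{i:\,ij\in S}b_{i,j}\,[S\setminus\{ij\},i].
\end{equation}
Define $U:V_p\to V_p$ by letting $U[S,j]$ be the first sum if $|S|<p$, and $0$ if $|S|=p$.
As $b$ is symmetric, the second sum is $U^*[S,j]$. Thus $Y=U+U^*$ on $V_{p-1}$.

The matrix of $U^*U$ is symmetric and has nonnegative entries, so its norm is at most its
largest row sum. The rows with $|S|=p$ vanish. For $|S|<p$ the sum of the row $[S,j]$ is
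\begin{equation}\label{eq:rowsum}
\sum_{i:\,ij\notin S}b_{i,j}\Big(b_{i,j}+\sum_{k:\,ik\in S}b_{i,k}\Big)
\leq R^2+\sqrt{2|S|}\,\Big(\sum_{i,k}b_{i,j}^2b_{i,k}^2\Big)^{\frac12}
\leq\big(1+\sqrt{2|S|}\,\big)R^2,
\end{equation}
by the Cauchy--Schwarz inequality over the $2|S|$ ordered pairs $(i,k)$ with $ik\in S$.
Since $1+\sqrt{2(p-1)}\leq\sqrt{3p}$, we get
$\norm{U+U^*}\leq2(3p)^{\frac14}R\leq3p^{\frac14}R$.

By (\ref{eq:split}) the columns of $Y^m$ lie in $V_m$. So we may apply this bound to the
columns of $Y,Y^2,\dots,Y^{p-1}$ in turn, and
$$
2\,\Ex\norm{X}_{2\to2}^{2p}\leq\Ex\norm{Y^p}_2^2
\leq\big(3p^{\frac14}R\big)^{2p-2}\,\Ex\norm{Y}_2^2
=2\big(3p^{\frac14}R\big)^{2p-2}\norm{a}_2^2 .
$$
It remains to divide by $2$ and take $2p$-th roots.
\end{proof}

\begin{proposition}\label{prop:sym}
Let $X=(X_{i,j})_{i,j=1}^n$ have independent, symmetrically distributed, integrable entries,
and let $L\geq1$ satisfy $\Ex\norm{X}_2\leq L\,\Ex R(X)$. Then
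$$
\Ex\norm{X}_{2\to2}\leq9\,(\ln(eL))^{\frac14}\,\Ex R(X).
$$
\end{proposition}

\begin{proof}
The matrix $X$ is distributed like $(|X_{i,j}|\e_{i,j})$, with random signs independent of
$X$. We apply Lemma \ref{lem:signs} for fixed $X$, and then H\"older's inequality:
$$
\Ex\norm{X}_{2\to2}
\leq3p^{\frac14}\,\Ex\Big(R(X)^{1-\frac1p}\norm{X}_2^{\frac1p}\Big)
\leq3p^{\frac14}L^{\frac1p}\,\Ex R(X).
$$
Let $p$ be the integer part of $\ln(eL)$. Then $p\geq1$ and $L^{\frac1p}\leq e<3$.
\end{proof}

\begin{proof}(Theorem \ref{thm:main})
We have
$$
\Ex\norm{G}_2\leq\Ex\norm{G}_1=\norm{a}_1\Ex|g_{1,1}|,
\qquad
\Ex R(G)\geq\norm{a}_\infty\Ex|g_{1,1}|.
$$
Hence Proposition \ref{prop:sym} applies with $L=\norm{a}_1/\norm{a}_\infty$.
\end{proof}

\begin{proof}(Theorem \ref{thm:general})
Let $X'$ be an independent copy of $X$. By Jensen's inequality,
$\Ex\norm{X}_{2\to2}\leq\Ex\norm{X-X'}_{2\to2}$. Proposition \ref{prop:sym} applies to $X-X'$
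with $L=\sqrt n$, and $\Ex R(X-X')\leq2\,\Ex R(X)$.
\end{proof}

\section{The estimate without the logarithm}\label{sec:free}

For Gaussian entries the splitting (\ref{eq:split}) becomes integration by parts. It can then
be applied to functions that are not polynomials, and each row can be given its own scale.

\begin{satz}\label{thm:free}
For all $n$ and all nonzero real $n\times n$ matrices $a$,
$$
\Ex\norm{G}_{2\to2}\leq2R(a)+8\,\Ex\norm{G}_\infty\leq11\,\Ex R(G).
$$
\end{satz}

With unspecified constants this is due to \cite{LvHY}. The equivalence of the last two
expressions was shown in \cite{vH}.

\begin{bsp}
If all $a_{i,j}$ equal $1$, then $R(a)=\sqrt n$ and $\Ex\norm{G}_\infty=O(\sqrt{\ln n})$, while
it is classical that $\Ex\norm{G}_{2\to2}=(2+o(1))\sqrt n$. So the factor $2$ is best possible.
\end{bsp}

Let $b$ be a symmetric $N\times N$ matrix with zero diagonal, let $\sigma=R(b)$ and let
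$Y=(b_{i,j}g_{ij})$, with one independent standard Gaussian for each pair $ij$. We fix numbers
$t_1,\dots,t_N>0$ such that
\begin{equation}\label{eq:weights}
t_j\,b_{i,j}^2\leq1\qquad\text{for all } i,j,
\end{equation}
and put $T=\operatorname{diag}(t_1,\dots,t_N)$ and $W=T^{\frac12}YT^{\frac12}$.

We write $\partial_{ij}$ for the derivative with respect to $g_{ij}$. All functions below are
smooth and, together with their derivatives, grow at most exponentially. So we may
differentiate under the expectation and integrate by parts. In particular, the adjoint of
$\partial_{ij}$ is $\partial_{ij}^*=g_{ij}-\partial_{ij}$, and
\begin{equation}\label{eq:comm}
\partial_{ik}\partial_{ij}^*=\delta_{j,k}+\partial_{ij}^*\partial_{ik}.
\end{equation}
The next lemma is a weighted version of the use of (\ref{eq:comm}) in \cite{BKNPW}.

\begin{lem}\label{lem:ibp}
Let $F$ be an $N\times N$ matrix of such functions, and let $\alpha=\Ex\tr(F^tWF)$ and
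$\beta=\Ex\tr(F^tTF)$. Then
$$
\alpha^2\leq4\beta\Big(\sigma^2\beta+2\sum_{i<k}\Ex\norm{\partial_{ik}F}_2^2\Big).
$$
\end{lem}

\begin{proof}
Let $F_j$ be the $j$-th row of $F$, and put $f_j=\sqrt{t_j}\,F_j$ and
$h_i=\sum_jb_{i,j}\partial_{ij}^*f_j$. Then $\beta=\sum_j\Ex\norm{f_j}_2^2$. Since
$g_{ij}=\partial_{ij}^*+\partial_{ij}$ and $b$ is symmetric,
$$
\alpha=\sum_{i,j}b_{i,j}\,\Ex\langle f_i,g_{ij}f_j\rangle=2\sum_i\Ex\langle f_i,h_i\rangle,
\qquad\text{so}\qquad
\alpha^2\leq4\beta\sum_i\Ex\norm{h_i}_2^2 .
$$
By (\ref{eq:comm}), the Cauchy--Schwarz inequality and (\ref{eq:weights}),
\begin{align*}
\Ex\norm{h_i}_2^2
&=\sum_jb_{i,j}^2\,\Ex\norm{f_j}_2^2
+\sum_{j,k}\Ex\langle b_{i,j}\partial_{ik}f_j,\,b_{i,k}\partial_{ij}f_k\rangle\\
&\leq\sum_jb_{i,j}^2\,\Ex\norm{f_j}_2^2
+\sum_{j,k}b_{i,j}^2t_j\,\Ex\norm{\partial_{ik}F_j}_2^2\\
&\leq\sum_jb_{i,j}^2\,\Ex\norm{f_j}_2^2+\sum_k\Ex\norm{\partial_{ik}F}_2^2 .
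\end{align*}
We sum over $i$. Each pair $ik$ then occurs twice.
\end{proof}

We now take for $F$ an exponential, as in Herbst's argument for concentration. Gradient
estimates like (\ref{eq:duhamel}) below are familiar from matrix concentration, see e.g.\
\cite{HT}. The point here is the presence of the weights $T$ in the exponent.

\begin{proposition}\label{prop:exp}
Under the assumption (\ref{eq:weights}),
$$
\Ex\tr\exp\big(W-(2\sigma+3)T\big)\leq\sum_{i=1}^Ne^{-t_i}.
$$
\end{proposition}

\begin{proof}
For $0\leq s\leq1$ let $H=s\big(W-(2\sigma+2)T\big)-T$ and $F=e^{H/2}$. The two sides of the
claim are the values of $\Ex\tr e^H$ at $s=1$ and at $s=0$. With $\alpha$ and $\beta$ as in
Lemma \ref{lem:ibp},
$$
\frac{d}{ds}\,\Ex\tr e^H=\alpha-(2\sigma+2)\beta .
$$
So it suffices to show that $\alpha\leq(2\sigma+2)\beta$, and we may assume $\alpha>0$.

The matrix $K_{ij}=\partial_{ij}H$ is symmetric and not random, and
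$\sum_{i<j}g_{ij}K_{ij}=sW$. We use Duhamel's formula
$\partial_{ij}e^H=\int_0^1e^{uH}K_{ij}e^{(1-u)H}du$, and the same formula for $H/2$. By the
Cauchy--Schwarz inequality,
\begin{equation}\label{eq:duhamel}
\begin{split}
\norm{\partial_{ij}F}_2^2
&\leq\frac14\int_0^1\norm{e^{uH/2}K_{ij}e^{(1-u)H/2}}_2^2du\\
&=\frac14\int_0^1\tr\big(K_{ij}e^{uH}K_{ij}e^{(1-u)H}\big)du
=\frac14\,\partial_{ij}\tr\big(K_{ij}e^H\big).
\end{split}
\end{equation}
Integration by parts gives
$$
\sum_{i<j}\Ex\norm{\partial_{ij}F}_2^2
\leq\frac14\sum_{i<j}\Ex\,g_{ij}\tr\big(K_{ij}e^H\big)=\frac{s\alpha}{4}\leq\frac\alpha4 .
$$
By Lemma \ref{lem:ibp}, $\alpha^2\leq4\sigma^2\beta^2+2\alpha\beta$. Therefore
$\alpha\leq(1+\sqrt{1+4\sigma^2}\,)\beta\leq(2\sigma+2)\beta$.
\end{proof}

\begin{proof}(Theorem \ref{thm:free})
By homogeneity we may assume $\Ex\norm{G}_\infty=\frac12$. Then
$\sqrt{2/\pi}\,\norm{a}_\infty\leq\frac12$, so $\norm{a}_\infty\leq1$. Let $Y$ and $b$ be
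associated with $G$ by (\ref{eq:dil}), with the zero rows and columns of $b$ deleted. Then
$\sigma=R(a)$, and $\norm{G}_{2\to2}$ is the largest eigenvalue of $Y$. We choose
$t_j=1/\max_ib_{i,j}^2$. Then (\ref{eq:weights}) holds and $t_j\geq1$.

By Markov's inequality and independence,
$$
\frac12\leq\Pv\left(\norm{G}_\infty\leq1\right)
\leq\exp\Big(-\sum_{i,j}\Pv(|a_{i,j}g_{i,j}|>1)\Big).
$$
Moreover, $(x+u)^2\leq2x^2+2u^2$ gives, for a standard Gaussian $g$ and $x\geq0$,
$$
\Pv(|g|>x)=\sqrt{\tfrac2\pi}\int_0^\infty e^{-(x+u)^2/2}du\geq\tfrac1{\sqrt2}\,e^{-x^2}.
$$
Each entry of $a$ occurs in exactly two columns of $b$. Hence
$$
\sum_{j}e^{-t_j}\leq2\sum_{a_{i,j}\neq0}e^{-1/a_{i,j}^2}\leq2\sqrt2\,\ln2<2 .
$$

Put $\lambda=2\sigma+3$. Let $x$ be a unit eigenvector of $Y$ for the eigenvalue
$\norm{G}_{2\to2}$ and let $y=T^{-\frac12}x$. Then $\norm{y}_2\leq1$ and
$$
\langle(W-\lambda T)y,y\rangle=\norm{G}_{2\to2}-\lambda .
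$$
If this number is positive, it is at most the largest eigenvalue $v$ of $W-\lambda T$, and
$v\leq e^{v-1}$. So in all cases
$$
\norm{G}_{2\to2}-\lambda\leq e^{-1}\tr\exp(W-\lambda T).
$$
Proposition \ref{prop:exp} now yields
$$
\Ex\norm{G}_{2\to2}\leq2\sigma+3+\frac2e\leq2R(a)+8\,\Ex\norm{G}_\infty .
$$

Finally, $\norm{G}_\infty\leq R(G)$. Since $R$ is a norm that depends only on the moduli of
the entries, Jensen's inequality gives $\Ex R(G)\geq\sqrt{2/\pi}\,R(a)$. As
$\sqrt{2\pi}+8<11$, the second inequality of the theorem follows.
\end{proof}

\end{document}
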